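# Weyl curvature and local cosmic censorship: a sharp covariant threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much Weyl curvature a locally naked singularity requires in spherical collapse, for arbitrary matter. Let $\mathcal W=-3\mathcal E/K$, where $\mathcal E$ is the electric Weyl scalar and $K$ is the Gaussian curvature of the symmetry spheres. Under the null energy condition, the upper limit of $\mathcal W$ at a locally naked singularity is at least that of the compactness $2m/R$. Under the weak energy condition, a central singularity from which an apparent horizon emanates is locally naked if and only if some observer sees spheres approaching it with $\mathcal W\ge 1-o(1)$. Both constants are optimal. We also prove a sufficient condition for nakedness in terms of the growth rate of the horizon. Finally, we show that the slope criterion of Hamid, Goswami and Maharaj fails in general, and that no criterion evaluated on the horizon alone can replace it for general matter.

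## I. Introduction

Penrose's cosmic censorship conjecture [1] asserts that the singularities of generic gravitational collapse cannot be observed. In spherical symmetry, regular initial data are known to produce naked singularities for dust [2], perfect fluids [3] and the massless scalar field [4]. These matter models have little in common, so it is natural to ask whether some feature of the geometry is needed in every case.

Joshi, Dadhich and Maartens [5] identified shear as the agent that delays trapping in dust collapse. Barve and Singh [6] found that the Weyl curvature diverges along the rays leaving the naked singularities of the dust and Vaidya models. Hamid, Goswami and Maharaj [7] then put the question in covariant form. They proposed that a central singularity is locally naked exactly when the apparent horizon leaves it with slope $\alpha/\beta\ge1$ in the radial plane. For perfect fluids they deduced that $|\mathcal E|/(\mu+p)$ diverges when the slope equals one, and that conformally flat collapse is covered.

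Chakraborty, Goswami, Maharaj and Amery [8] recently extended this approach to viscous, dissipative matter, through a balance between Ricci and Weyl curvature on the horizon. Koushiki and Joshi [9] relate visibility to the Taylor coefficients of the horizon curve for type I matter. Criteria based directly on the null geodesic equation are available for special classes of solutions [10–12]. To our knowledge, none of this work gives a lower bound on the Weyl curvature that holds for every matter field.

We prove such a bound, with its optimal constant. The main result, Proposition 3, says that if trapped spheres accumulate at a locally naked singularity, then

$$
\limsup\,(-\mathcal E/K)\ \ge\ \tfrac13
$$

along untrapped spheres visible to a single observer. Only the weak energy condition is required of the matter. There is no equation of state, self-similarity or series expansion. The censorship result of [7] is thereby extended from perfect fluids with $\mathcal E=0$ to all such matter with $\limsup(-\mathcal E/K)<1/3$, and the number $1/3$ cannot be increased. Proposition 2 gives a second optimal bound, which needs no trapped spheres. The proofs use the Weyl curvature on whole causal diamonds. This cannot be avoided by a better analysis of the horizon, because Proposition 5 exhibits a naked and a covered collapse that are isometric around their horizons.

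Section II sets out the covariant variables and field equations, and Section III treats null geodesics near the singularity. Section IV bounds the compactness of a sphere by the Weyl curvature around it. Section V applies this to the end state of collapse, and Section VI gives examples.

We take $c=8\pi G=1$ and signature $(-,+,+,+)$. Any cosmological constant is included in $T_{ab}$. NEC, WEC and DEC denote the null, weak and dominant energy conditions.

## II. Covariant variables in spherical symmetry

We use the 1+1+2 variables of [7, 13], with a unit timelike vector $u^a$ and a unit outward radial vector $e^a$. The matter is described by the density $\mu$, pressure $p$, heat flux $Q$ and anisotropic stress $\Pi$. The radial and tangential pressures are $p_r=p+\Pi$ and $p_t=p-\Pi/2$. A hat denotes the derivative along $e^a$.

Let $R$ be the area radius, so that $K=R^{-2}$ and the sheet expansion is $\phi=2\hat R/R$. Let $m$ be the Misner–Sharp mass. We work with two dimensionless scalars,

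$$
\mathcal C=\frac{2m}{R}=1-\nabla_aR\,\nabla^aR,\qquad \mathcal W=-\frac{3\mathcal E}{K}. \tag{1}
$$

Neither depends on the choice of $u^a$. In Schwarzschild spacetime $\mathcal W=3\mathcal C$. In general, the 1+1+2 expression for $K$ [7] reads

$$
\mathcal W=3\mathcal C-R^2(\mu-p_r+p_t). \tag{2}
$$

Let $g_{ij}$, $\Box$ and $K_2$ be the metric, wave operator and Gaussian curvature of the $[u,e]$ plane. The field equations include the standard relations [14]

$$
R\Box R=\mathcal C-\tfrac12R^2(\mu-p_r),\qquad K_2=\frac{\Box R}{R}-p_t, \tag{3}
$$

$$
\nabla_i m=\tfrac12R^2\left(T_{ij}-g_{ij}T^k{}_k\right)\nabla^jR. \tag{4}
$$

Equations (2) and (3) give

$$
\mathcal W=R^2K_2+R\Box R+\mathcal C. \tag{5}
$$

Now take null coordinates, $ds^2=-4A\,dw\,dv+R^2d\Omega^2$, with $w$ constant on outgoing rays, $v$ constant on ingoing rays, and both increasing to the future. Then

$$
1-\mathcal C=-\frac{R_wR_v}{A},\qquad
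\partial_v\frac{R_v}{A}=-\frac{RT_{vv}}{2A},\qquad
\partial_w\frac{R_w}{A}=-\frac{RT_{ww}}{2A}. \tag{6}
$$

In these coordinates $\Box f=-f_{wv}/A$ and $K_2=(\ln A)_{wv}/2A$. Putting $h=A/R^2$, we find

$$
(\ln h)_{wv}=2A\left[K_2+\frac{\Box R}{R}-\frac{1-\mathcal C}{R^2}\right]=-2(1-\mathcal W)\,h. \tag{7}
$$

Thus the rescaled metric $Kg_{ij}$ has Gaussian curvature $\mathcal W-1$. The matter variables do not appear in (7).

## III. Null geodesics near the central singularity

We describe the collapse in advanced Bondi coordinates, as in [15]:

$$
ds^2=-e^{2\psi}(1-\mathcal C)\,dv^2+2e^{\psi}\,dv\,dR+R^2d\Omega^2,\qquad |v|\le v_1,\quad 0<R\le R_0. \tag{8}
$$

The functions $\psi$ and $\mathcal C$ are smooth on this domain. This expresses that ingoing light spheres contract all the way to $R=0$, without meeting a shell crossing or other singularity first.

For $v<0$ the centre is regular. We use only that $\psi$ and $\mathcal C$ are smooth up to $R=0$ there, with $\mathcal C=O(R^2)$. By (5), $\mathcal W$ then vanishes at the regular centre. The central singularity is the boundary point $O=(v,R)=(0,0)$, and "$p\to O$" means $v\to0$ and $R\to0$.

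A sphere is *untrapped* if $\mathcal C<1$. Outgoing rays are the solutions of

$$
\frac{dR}{dv}=F:=\tfrac12e^\psi(1-\mathcal C). \tag{9}
$$

Distinct rays do not cross, and a future causal curve cannot cross a ray outwards. Labelling the rays by $w$, increasing inwards, gives null coordinates with $R_w<0$.

An *escaping ray* is a positive solution $R=\gamma(v)$ of (9), defined for small $v>0$, with $\gamma(0^+)=0$. We set $\gamma=0$ for $v\le0$. The singularity is *locally naked* if an escaping ray exists.

Let $\sigma_\epsilon$ be the ray through $(0,\epsilon)$. If $O$ is locally naked, the $\sigma_\epsilon$ lie outside every escaping ray. As $\epsilon\downarrow0$ they decrease to an escaping ray $\gamma_0$, the outermost one, which we call the *first ray*.

For an escaping ray $\gamma$ we define

$$
\mathcal C^*(\gamma)=\limsup_{p\to O,\ R\ge\gamma(v)}\mathcal C(p),\qquad
\mathcal W^*(\gamma)=\limsup_{p\to O,\ R\ge\gamma(v)}\mathcal W(p). \tag{10}
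$$

Both are non-negative, because the regular centre accumulates at $O$.

**Lemma 1.** *Assume the NEC.*

*(a) A sphere is untrapped if its outgoing ray is later untrapped, or later attains a larger radius.*

*(b) Suppose the segment $\{v_2\}\times[\rho_1,\rho_2]$ is untrapped. Follow its outgoing rays to the past, continuing by zero any that tends to $R=0$. These rays fill the region between the two extreme ones, and this region is untrapped.*

*(c) Given an escaping ray $\gamma$ and a neighbourhood $N$ of $O$, there are $\epsilon,v_2>0$ such that $\sigma_\epsilon>0$ on $[-v_2,v_2]$ and*

$$
\mathcal F=\{|v|\le v_2,\ \ \gamma(v)\le R\le\sigma_\epsilon(v),\ \ R>0\}
$$

*lies in $N$, is untrapped, and is filled by outgoing rays that reach $v=v_2$ inside $\mathcal F$.*

*Proof.* (a) By (6), $R_v/A$ is non-increasing along the ray and has the sign of $1-\mathcal C$.

(b) By (a), the ray $R(v;\rho)$ through $(v_2,\rho)$ is non-decreasing in $v$. For fixed $v$ it is continuous in $\rho$. Where it is positive, this is continuous dependence on initial values. If $R(v;\rho)=0$, choose $v'>v$ with $R(v';\rho)$ positive and arbitrarily small, and use $R(v;\rho')\le R(v';\rho')$ for nearby $\rho'$. The intermediate value theorem and (a) give the claim.

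(c) Fix $v_3>0$ in the domain of $\gamma$. Choose $\epsilon$, and then $v_2<v_3$, so small that $\mathcal F\subset N$ and $0<\sigma_\epsilon<\gamma(v_3)$ on $[-v_2,v_2]$. A ray leaving the edge $v=v_2$ of $\mathcal F$ stays on or outside $\gamma$, so it later attains the radius $\gamma(v_3)$. That edge is untrapped by (a), and (b) applies. ∎

Every point of $\mathcal F$ is in the causal past of $q=(v_2,\gamma(v_2))$, since one can follow its outgoing ray to $v=v_2$ and then move inwards. Hence the limits (10) are taken over untrapped spheres visible from one event.

**Lemma 2.** *Assume the WEC and let $O$ be locally naked. Then $\mathcal C(0,R)\ge0$ for small $R$.*

*Proof.* In $\mathcal F$ the vector $\nabla^iR$ is spacelike, and its integral curves satisfy $dR/dv=2F>0$. By (4), $dm/dR=\frac12R^2T_{ab}n^an^b\ge0$ along them, where $n^a$ is the unit timelike radial vector orthogonal to $\nabla^aR$.

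Near the regular centre, $F$ is bounded below by a positive constant for $-v_2\le v\le-v_2/2$. So for small $R$ the curve through $(0,R)$, followed inwards, ends on the regular centre. There $m=0$. ∎

## IV. Weyl curvature and the compactness of a sphere

Where $\mathcal W$ stays below one, (7) is a differential inequality of Liouville type, and this limits the size of a causal diamond. The next lemma is a hyperbolic counterpart of the Ahlfors–Schwarz lemma [16].

**Lemma 3.** *Let $h>0$ be smooth on $[0,X]\times[0,Y]$ and satisfy $(\ln h)_{xy}\ge2kh$, with $k>0$. Then*

$$
k\int_0^Xh(x,0)\,dx\int_0^Yh(0,y)\,dy<h(0,0). \tag{11}
$$

*Proof.* Put $a(x)=h(x,0)$ and $\ell(x)=\int_0^Yh(x,y)\,dy$. Integration in $y$ gives

$$
\frac{h_x}{h}\ge\frac{a'}{a}+2k\int_0^yh(x,y')\,dy'.
$$

Multiplying by $h$ and integrating again gives $\ell'\ge\ell a'/a+k\ell^2$, that is, $(a/\ell)'\le-ka$. Since $a(X)/\ell(X)>0$, we obtain $a(0)/\ell(0)>k\int_0^Xa\,dx$. ∎

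Consider a diamond $D=[w_a,w_b]\times[v_a,v_b]$ on which $R>0$. Its *inner corner* is $(w_b,v_a)$ and its *outer corner* is $(w_a,v_b)$. If $\mathcal W\le1-k$ on $D$, then by (7) the lemma applies with the origin at either corner, because in each case exactly one coordinate is reversed.

**Proposition 1.** *Let $D$ have inner corner $p$, with radius $R_p$, and let $R_+$ and $R_-$ be the radii at its future and past corners. Suppose that:*

1. *the NEC holds on $D$;*
2. *$R_+>R_p$ and $R_->R_p$;*
3. *$\mathcal W\le1-k$ on $D$, with $k>0$.*

*Then*

$$
1-\mathcal C(p)\ \ge\ k\left(1-\frac{R_p}{R_+}\right)\left(1-\frac{R_p}{R_-}\right). \tag{12}
$$

*Proof.* By (6), on the outgoing edge through $p$ the function $R_v/A$ is largest at $p$. Therefore

$$
\frac1{R_p}-\frac1{R_+}=\int\frac{R_v}{A}\,h\,dv\ \le\ \left(\frac{R_v}{A}\right)_p\int h\,dv. \tag{13}
$$

Likewise, on the ingoing edge $-R_w/A$ is largest at $p$, so

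$$
\frac1{R_p}-\frac1{R_-}\ \le\ \left(\frac{-R_w}{A}\right)_p\int h\,dw.
$$

Both left-hand sides are positive. Multiply the two inequalities and apply Lemma 3 at $p$. The product of the right-hand sides is at most

$$
\frac{1-\mathcal C(p)}{A(p)}\,\frac{h(p)}{k}=\frac{1-\mathcal C(p)}{kR_p^2}.
$$

This is (12). ∎

When $R_\pm\gg R_p$, (12) says that the compactness of the sphere cannot appreciably exceed the largest value of $\mathcal W$ on the diamond.

## V. End state of spherical collapse

### A. The Weyl curvature of a naked singularity

**Proposition 2.** *Assume the NEC. Then every escaping ray satisfies*

$$
\mathcal W^*(\gamma)\ \ge\ \mathcal C^*(\gamma). \tag{14}
$$

*Proof.* Lemma 1(c) gives $\mathcal C^*\le1$, so we may assume $\mathcal W^*<1$. Take any $k$ with $0<k<1-\mathcal W^*$, and choose $\mathcal F$ so small that $\mathcal W\le1-k$ on it.

For $p\in\mathcal F$ near $O$, take the diamond with inner corner $p$ and outer edges on $\sigma_\epsilon$ and $v=v_2$. It lies in $\mathcal F$, and it has $R_+\ge\gamma(v_2)$ and $R_-\ge\sigma_\epsilon(-v_2)$. Letting $p\to O$ in (12) gives $\mathcal C^*\le1-k$. Now let $k\to1-\mathcal W^*$. ∎

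*Remark.* No extension beyond the Cauchy horizon is needed here. Suppose the metric is given only on $\{w_a\le w<0,\ w<v\le v_b\}$, with $R_w<0$ and $R\to0$ at $(0,0)$. Local nakedness then means that $\inf_wR(w,v)>0$ for small $v>0$. Applying (12) to the diamonds $[-\eta,w]\times[v,\eta]$ proves (14) within this region.

For a massless scalar field, Christodoulou [17] proved that a solution extends regularly past a central point if $2m/R\to0$ as that point is approached from its causal past. Hence $\mathcal C^*>0$ at a first singularity. By (14), every locally naked first singularity of a smooth spherical solution has $\limsup(-R^2\mathcal E)>0$ inside the globally hyperbolic development.

We now turn to the situation considered in [7], where the apparent horizon emanates from the singularity. We need only the following condition:

**(H)** There is a sequence of spheres with $\mathcal C\ge1$ that tends to $O$.

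These spheres are not visible, so (14) gives no information about them. They nevertheless force a universal bound.

**Proposition 3.** *Consider a spherical collapse of the form (8), with arbitrary matter. Suppose that:*

1. *the WEC holds;*
2. *condition (H) holds.*

*Then $O$ is locally naked if and only if there are an event $q$ and spheres $p_n\to O$ in its causal past with*

$$
\liminf_{n\to\infty}\left(-\frac{\mathcal E}{K}\right)(p_n)\ \ge\ \frac13. \tag{15}
$$

*In the naked case there is a continuum of escaping rays, and $\mathcal W^*(\gamma)\ge1$ for every one of them other than the first.*

*Proof.* The WEC implies the NEC. Steps 1 and 2 assume that $O$ is locally naked, and Step 3 proves the converse.

*Step 1: there are escaping rays inside the first.* Apply Lemma 1(c) to $\gamma_0$. Being untrapped is an open condition, so the edge $v=v_2$ can be prolonged inwards to an untrapped segment starting at some $\rho<\gamma_0(v_2)$.

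The past ray from $(v_2,\rho)$ lies inside $\gamma_0$, so it tends to $R=0$ at some $v_*\ge0$. If $v_*>0$, Lemma 1(b) shows that all spheres near $O$ are untrapped, contrary to (H). Hence $v_*=0$ and the ray is escaping. The same holds for every radius between $\rho$ and $\gamma_0(v_2)$.

*Step 2: the bound.* Let $\gamma<\gamma_0$ be an escaping ray, and suppose $\mathcal W^*(\gamma)<1$. Apply Lemma 1(c) to $\gamma$, with $\mathcal F$ so small that $\mathcal W\le1-k$ on it for some $k>0$. Choose the label $w$ so that $h(w,v_2)=1$. Let $\sigma_\epsilon$, $\gamma_0$ and $\gamma$ have labels $0<w_0<w_1$.

Since $\gamma_0$ is the limit of the rays $\sigma_{\epsilon'}$, every ray with $w<w_0$ crosses $v=0$ at a positive radius, and

$$
R(w,0)\to0\quad\text{as }w\uparrow w_0. \tag{16}
$$

For $0\le w<w_0$ and $0<v<v_2$, the diamond $[w,w_1]\times[v,v_2]$ lies in $\mathcal F$. Apply Lemma 3 at its outer corner and let $v\to0$. This gives

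$$
\int_0^{v_2}h(w,v)\,dv\ \le\ \frac1{k(w_1-w_0)}.
$$

Next apply (13) to the ray $w$, starting from $p=(w,0)$, and multiply by $-R_w>0$. By (6),

$$
-R_w\left(\frac1R-\frac1{R(w,v_2)}\right)\le\frac{1-\mathcal C}{k(w_1-w_0)}\qquad\text{on }v=0.
$$

For $w$ close to $w_0$ we have $\mathcal C\ge0$ by Lemma 2, and $R\le\frac12\gamma(v_2)\le\frac12R(w,v_2)$ by (16). Thus

$$
-\partial_w\ln R(w,0)\le\frac{2}{k(w_1-w_0)}.
$$

So $R(w,0)$ stays bounded away from zero as $w\uparrow w_0$, which contradicts (16). Therefore $\mathcal W^*(\gamma)\ge1$, and (15) holds with $q=(v_2,\gamma(v_2))$.

*Step 3: the converse.* Suppose that any sequence $p_n\to O$ lies in the past of an event $q$. For each $\epsilon$, the spheres $p_n$ eventually lie inside $\sigma_\epsilon$. Causal curves cannot cross $\sigma_\epsilon$ outwards, so $\sigma_\epsilon$ attains the radius $R(q)$ whenever $\epsilon<R(q)$.

Fix $\epsilon_0<R(q)$, and $v_2>0$ such that $0<\sigma_{\epsilon_0}<R(q)$ on $[-v_2,v_2]$. By Lemma 1(a), the rays $\sigma_\epsilon$ with $\epsilon\le\epsilon_0$ are untrapped for $v\le v_2$. Let $\gamma$ be their limit on $(0,v_2]$ as $\epsilon\downarrow0$.

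If $\gamma(v_3)=0$ for some $v_3>0$, then by Lemma 1(b) these rays fill a neighbourhood of $O$, contrary to (H). So $\gamma$ is positive and solves (9). Since $\gamma\le\sigma_\epsilon$ for every $\epsilon$, it is an escaping ray. ∎

The substance of the proposition is the necessity of (15). Under (H), an observer who sees the singularity at all sees a Weyl curvature of order $R^{-2}$ near it, at the latest just after crossing the first ray. Since $C_{abcd}C^{abcd}=12\mathcal E^2$, this curvature satisfies $\limsup R^4C_{abcd}C^{abcd}\ge4/3$.

**Corollary 1.** *Assume the WEC and (H). If $\limsup(-\mathcal E/K)<1/3$ as $O$ is approached through untrapped spheres, then $O$ is covered: the causal past of every event misses a neighbourhood of $O$.*

*Proof.* Otherwise Step 3 gives an escaping ray. Steps 1 and 2 then give untrapped spheres satisfying (15). ∎

The hypothesis holds in conformally flat spacetimes, whatever the matter. It also holds if $\mathcal E\ge0$, or if $\mathcal E$ diverges more slowly than $R^{-2}$. Non-radial signals are included, since causal curves project to causal curves of the $[u,e]$ plane.

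For perfect fluids we can also compare the Weyl curvature with the density. This requires no assumption on the slope of the horizon.

**Corollary 2.** *For a perfect fluid with a smooth velocity field obeying the WEC, every escaping ray satisfies $\mathcal W^*\ge2\mathcal C^*$. If $\mathcal W^*>0$, there are visible spheres tending to $O$ along which $\mathcal W\to\mathcal W^*$ and $\limsup\mu/|\mathcal E|\le3/2$. Under (H) this applies to every escaping ray but the first.*

*Proof.* In the fluid frame, (2) reads $\mathcal W=3\mathcal C-R^2\mu$, so $\mathcal W^*\le3$. Equation (4) gives $\hat m=\frac12R^2\mu\hat R$. In $\mathcal F$ we have $\hat R>0$, so along an integral curve of $e^a$

$$
\frac{d}{dR}\frac{\mathcal C}{R^2}=-\frac{\mathcal W}{R^3}.
$$

The curve from $p$ stays in the diamond used for Proposition 2 until it meets an outer edge. It does so at a radius of at least $\rho=\min\{\gamma(v_2),\sigma_\epsilon(-v_2)\}$, where $\mathcal C<1$. Integration gives

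$$
\mathcal C(p)\le\frac{R_p^2}{\rho^2}+\frac12\sup_{\mathcal F}\mathcal W.
$$

Let $p\to O$ and then shrink $\mathcal F$, to obtain $\mathcal C^*\le\mathcal W^*/2$. Finally, along a sequence with $\mathcal W\to\mathcal W^*>0$ we have $\mu/|\mathcal E|=9\mathcal C/\mathcal W-3\le\frac32+o(1)$. ∎

### B. A sufficient condition from the growth of the horizon

Let the apparent horizon be a $C^1$ curve $R=R_H(v)>0$ for small $v>0$, with $R_H(0^+)=0$. Define its growth rate by

$$
\Gamma=e^{-\psi(v,R_H)}\,\frac{dR_H}{dv}.
$$

This is unchanged by a relabelling of $v$.

On the horizon, $e^{-\psi}\partial_v=\hat R\,(u+e)$ and $\partial_R=(e-u)/2\hat R$. If the tangent to the horizon is $\alpha u^a+\beta e^a$, it follows that

$$
\Gamma=\frac{\phi^2}{2K}\,\frac{\beta-\alpha}{\beta+\alpha}. \tag{17}
$$

So $\Gamma$ is a frame-independent form of the slope used in [7], and $\alpha/\beta=1$ corresponds to $\Gamma=0$.

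**Proposition 4.** *Assume the NEC. Suppose that for some $\delta>0$ and all small $v>0$:*

1. *$\mu-p_r\le2(1-\delta)K$ for $R_H\le R\le2R_H$;*
2. *$\Gamma\le\delta/8$.*

*Then $O$ is locally naked.*

*Proof.* In the chart (8), $\psi_R=\frac12RT_{RR}\ge0$ and $\Box R=2e^{-\psi}F_R$. By (3),

$$
\partial_R(RF)=\tfrac12e^\psi\left[1-\tfrac12R^2(\mu-p_r)\right]\ge\tfrac12\delta\,e^{\psi(v,R_H)}
$$

for $R_H\le R\le2R_H$. Since $F=0$ on the horizon, integration gives

$$
F(v,2R_H)\ge\tfrac14\delta\,e^{\psi(v,R_H)}\ge2R_H'.
$$

Thus $2R_H$ is a subsolution of (9). Each $\sigma_\epsilon$ starts outside it and cannot cross it. The limit of the $\sigma_\epsilon$ is therefore positive, and is an escaping ray. ∎

The use of a subsolution follows Giambò, Giannoni, Magli and Piccione [10]. For the Vaidya metric, $\delta=1$ and the proposition gives the known condition $dm/dv\le1/16$ [12]. The linear Vaidya solutions are covered above that rate, so the constant is optimal for $\delta=1$. Related conditions for generalised Vaidya metrics appear in [11]. Proposition 4 assumes no special form of the metric, and it admits spacelike horizons.

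## VI. Some specific examples

### A. Lemaître–Tolman–Bondi dust

Consider the well-known self-similar marginally bound cloud [2, 3], with shells labelled by $x=2m$:

$$
ds^2=-dt^2+R_x^2\,dx^2+R^2d\Omega^2,\qquad R^{3/2}=\tfrac32\sqrt x\,(\tau x-t),\qquad \tau=\tfrac{40}3.
$$

Put $R=xy^2$. Then

$$
t=x\left(\tau-\tfrac23y^3\right),\qquad R_x=\frac{y^2}3+\frac\tau y>0,\qquad \mu=\frac K{R_x},\qquad\mathcal C=y^{-2}.
$$

There are no shell crossings. At $t=-1$ the density is $\frac43[(1+\tau x)(1+3\tau x)]^{-1}$, which is $C^2$ at the centre.

On $y=2$ we have $t=8x$ and $R_x=8$. This curve is therefore an escaping ray, and the singularity is naked. The horizon is $y=1$, where $t=38x/3$ and $R_x=41/3$. On it

$$
\frac\alpha\beta=\frac{38}{41}<1,\qquad \frac{|\mathcal E|}{\mu}=\frac{40}3.
$$

So the condition $\alpha/\beta\ge1$ in Proposition 3 of [7] is not necessary for nakedness. Nor is the divergence of $|\mathcal E|/\mu$ along the horizon. The argument in [7] assumes that a spacelike horizon leaves no untrapped outgoing direction at the singularity. That step treats the singularity as a regular point with a single light cone.

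On and outside the ray $y=2$ we have $\mathcal W\le3\mathcal C\le3/4$. Hence the exception made for the first ray in our Proposition 3 cannot be removed.

### B. Optimality of the constants

The remaining examples are generalised Vaidya metrics [18], that is, (8) with $\psi=0$. Their matter consists of ingoing radiation of density $2m_v/R^2$, together with a component having

$$
\varrho=\frac{2m_R}{R^2},\qquad p_r=-\varrho,\qquad p_t=P=-\frac{m_{RR}}R.
$$

The DEC holds if $m_v\ge0$ and $|P|\le\varrho$. Equation (2) becomes $\mathcal W=3\mathcal C-R^2(2\varrho+P)$.

*Equality in Proposition 2.* Fix $0<c<1$. Let $b(v)$ be smooth and non-increasing, positive for $v<0$ and zero for $v\ge0$. Put

$$
\mathcal C=cG,\qquad G=\frac{R^2}{R^2+b(v)}.
$$

Then $m_v\ge0$, and

$$
R^2\varrho=cG(3-2G),\qquad R^2P=-cG(1-G)(3-4G),\qquad \mathcal W=cG^2(4G-3).
$$

Since $0<G\le1$, the DEC holds and $\mathcal W\le c$. The ray $R=(1-c)v/2$ escapes, and $G=1$ on it. Hence $\mathcal W^*=\mathcal C^*=c$, so (14) is attained at every value in $(0,1)$.

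*The constant in Proposition 3.* Fix $0<\varepsilon<1$. Take flat space for $v\le0$, and for $v>0$ the solution of Husain's family [18] with

$$
\mathcal C=\left(\frac{M(v)}R\right)^{\varepsilon},\qquad M=e^{-1/v}.
$$

The metric is smooth for $R>0$, and

$$
R^2\varrho=(1-\varepsilon)\mathcal C,\qquad P=\tfrac12\varepsilon\varrho,\qquad \mathcal W=\tfrac12(1+\varepsilon)(2+\varepsilon)\,\mathcal C.
$$

The DEC holds, and the horizon $R=M(v)$ satisfies (H). Proposition 4 applies with $\delta=\varepsilon$, because $\Gamma=M'\to0$. So the singularity is naked.

On every untrapped sphere, however, $\mathcal W<\frac12(1+\varepsilon)(2+\varepsilon)$, and this bound tends to one as $\varepsilon\to0$. The number $1/3$ in Proposition 3 and Corollary 1 therefore cannot be increased, even under the DEC.

### C. The same horizon with different end states

**Proposition 5.** *There are two collapses obeying the DEC and (H), both flat for $v\le0$, that are isometric on an open set containing the whole trapped region and apparent horizon. One is locally naked and the other is not.*

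As with the linear Vaidya solution, these metrics are Lipschitz across $v=0$, with no surface layer, and smooth elsewhere.

*Proof.* For $L\in\{2,25\}$ choose a smooth function $\kappa$ with $\frac1{10}\le\kappa\le2$, equal to $\frac1{10}$ on $(0,L]$ and to $2$ on $[L+1,\infty)$. Define $f$ by

$$
f(0)=0,\qquad f'(y)=\tfrac9{10}\exp\left(-\int_1^y\frac{\kappa(z)}z\,dz\right).
$$

Then $f$ is increasing, concave and bounded, and $f=y^{9/10}$ for $y\le L$. For $v>0$ put

$$
2m=\lambda v\,f(y),\qquad y=\frac R{\lambda v},\qquad\lambda=\frac1{50}.
$$

We have $2m_v=\lambda(f-yf')\ge0$, $R^2\varrho=f'$ and $P=\kappa\varrho/2$, so the DEC holds. The compactness $\mathcal C=f(y)/y$ decreases in $y$ and equals one at $y=1$. The two metrics agree for $y<2$, a region which contains the horizon and all trapped spheres.

Equation (9) becomes

$$
v\frac{dy}{dv}=Z(y):=25\left(1-\frac{f(y)}y\right)-y.
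$$

For $L=2$ we have $f\le f(3)+3f'(3)\le6$. Hence $Z(12)\ge\frac12$, while $Z(1)=-1$. A zero of $Z$ gives an escaping ray.

For $L=25$, any escaping ray would satisfy $R\le v/2$, that is $y\le25$, because $F\le\frac12$. On $(0,25]$, however,

$$
Z(y)\le\tfrac52\ln y-y\le\tfrac52\left(\ln\tfrac52-1\right)<0.
$$

This forces $y\to\infty$ as $v\to0$, a contradiction. ∎

The two spacetimes have the same slope, the same Ricci and Weyl curvature, and the same derivatives of these at every point of the horizon. So conditions evaluated on the horizon, such as those of [7, 8], cannot be both necessary and sufficient for general matter obeying the DEC. The matter in these examples is of type II, and the proposition does not exclude horizon criteria for narrower classes.

## VII. Discussion

The proposal of [7] that Weyl curvature is needed to expose a central singularity is correct, but the relevant comparison is between $\mathcal E$ and the curvature $K$ of the spheres, taken over the untrapped region. The threshold $-\mathcal E/K=1/3$ has a geometric meaning: it is where the curvature of the rescaled radial metric $Kg_{ij}$ changes sign. Below it, causal diamonds are too small for an escaping ray and nearby trapped spheres to coexist.

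The proofs of Propositions 1–4 use the field equations only to turn energy conditions into inequalities for the Einstein tensor. They therefore apply in any metric theory of gravity in which that tensor satisfies the corresponding inequalities.

The results have three limitations. They rely on spherical symmetry. They give no lower bound at a singularity where (H) fails and $2m/R\to0$. Finally, Proposition 3 characterises nakedness through the geometry near the singularity, and does not decide which initial data produce it. For a given matter model, Corollary 1 reduces censorship of a singularity satisfying (H) to a one-sided estimate on the single scalar $R^2\mathcal E$.
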